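\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{introdefinition}[introtheorem]{Definition}
\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nd}[theorem]{Notations/Definitions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbf{A}}
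\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{Chief factors and adelic points on algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R56, 17B05, 20C08, 20G35, 22E20}
\keywords{algebraic groups, adeles, $p$-adic Lie algebras, chief factors, Hecke algebras}

\begin{abstract}
Cornelissen and Karemaker proved that if a linear algebraic group $G$ over $\Q$ is ``fertile'' for two number fields $K$ and $L$, then $G(\A_{K,f})$ and $G(\A_{L,f})$ are isomorphic topological groups exactly when $K$ and $L$ have isomorphic adele rings. We give a short proof of this theorem in full generality. The topological group determines a Lie algebra over $\Q_p$ for each prime $p$, and the completions of $K$ above $p$ are the endomorphism rings of the non-central chief factors of this Lie algebra.

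The corresponding theorem on $L^1$-isomorphisms of Hecke algebras follows. We also show that the splitting condition in the definition of fertility can be weakened, but not omitted.
\end{abstract}

\maketitle

\section{Introduction}

Fix a linear algebraic group $G$ over $\Q$, not necessarily connected or reductive. Each number field $K$ gives rise to a locally compact group $G(\A_{K,f})$, the points of $G$ over the finite adeles of $K$. How much of $K$ can be read off from this group? The best one can hope for is the adele ring $\A_K$, and for some $G$ one gets much less.

\begin{introexample}
For the additive group $G=\G_a$, a $\Q$-basis of $K$ identifies $G(\A_{K,f})$ with $\A_{\Q,f}^{[K:\Q]}$. So this group does not distinguish fields of the same degree.
\end{introexample}

Cornelissen and Karemaker \cite{CK} introduced the following condition to exclude such examples.

\begin{introdefinition}\label{fertile}
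The group $G$ is \emph{fertile} for $K$ if $G_K$ has a Borel subgroup $T\ltimes U$, with $T$ a $K$-split maximal torus and $U$ unipotent, such that conjugation by $T$ is non-trivial on $U/[U,U]$.
\end{introdefinition}

For instance, the $ax+b$ group and $\GL(n)$ for $n\geq2$ are fertile for every $K$. The purpose of this note is to give a simpler proof of their main theorem.

\begin{introtheorem}[\cite{CK}]\label{mainG}
Suppose that $G$ is fertile for the number fields $K$ and $L$. Then $G(\A_{K,f})\cong G(\A_{L,f})$ as topological groups if and only if $\A_K\cong\A_L$ as topological rings.
\end{introtheorem}

The only earlier proof known to us in this generality is the original one. It first identifies the maximal divisible subgroups of $G(\A_{K,f})$ with the conjugates of $U(\A_{K,f})$. This takes Krasner's finiteness theorem, a conjugacy theorem of Borel and Tits, and an Iwasawa-type decomposition obtained from flat cohomology and Lang's theorem. It then passes to normalisers, computes the endomorphisms of a module over the adelic torus with an identity of Siegel, and ends with the description of the principal maximal ideals of $\A_{K,f}$ by Iwasawa and Lochter. From that proof we keep one idea: the local fields should appear in an endomorphism ring, all with the same multiplicity.

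For semisimple groups there are other methods. Segal and Tent \cite{ST} interpret the adele ring in adelic Chevalley groups by means of model theory. Closer to this note is the work on profinite completions of arithmetic groups, where it is standard to pass to $p$-adic Lie algebras; see Aka \cite[Proposition 14]{Aka} and Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS}. In that setting, Kammeyer and Kionke \cite[Theorem 3.4]{KK} obtain isomorphisms of finite adele rings for superrigid absolutely almost simple groups. It is also classical that a simple Lie algebra determines its natural field of scalars, the centroid, which is the endomorphism ring of the adjoint module \cite[Chapter X]{Jac}.

Our observation is that the Lie algebra method works for all fertile groups once the centroid is replaced by the endomorphism rings of the \emph{composition factors} of the adjoint module, with the trivial factors discarded. The proof then has two steps. First, $G(\A_{K,f})$ determines the $\Q_p$-Lie algebra $\prod_{v\mid p}\Lie(G)\otimes K_v$. Second, the list of endomorphism rings attached to this Lie algebra consists of the fields $K_v$, each repeated $c$ times, where $c\geq1$ depends only on $G$. The Jordan--H\"older theorem makes the list canonical, so no subgroup of $G(\A_{K,f})$ has to be recognised or conjugated into position.

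Beyond the basic correspondence between groups and Lie algebras, we quote three textbook results: continuous homomorphisms of $p$-adic Lie groups are analytic; simple representations of split reductive groups are absolutely simple; and, for the archimedean places only, Chebotarev's theorem. No result of \cite{CK} is used.

\begin{introexample}
For $G=\GL(2)$, the factor at $v$ is $K_v\times\mathfrak{sl}_2(K_v)$. The centre is discarded, while $\mathfrak{sl}_2(K_v)$ is a simple module over $\Q_p$ with endomorphism ring $K_v$. For the $ax+b$ group, the only non-trivial factor at $v$ is the ideal $K_v$ of translations. The Lie algebra acts on it through all multiplications by elements of $K_v$, so the endomorphism ring is again $K_v$. In both cases $c=1$.
\end{introexample}

Let $\cH_G(K)=C_c^\infty(G(\A_{K,f}),\R)$ be the \emph{Hecke algebra}: its elements are the locally constant functions of compact support, and its product is convolution for a Haar measure. An algebra isomorphism that preserves $L^1$-norms is called an \emph{$L^1$-isomorphism}. As in \cite{CK}, a theorem of Wendel turns Theorem \ref{mainG} into the following statements.

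\begin{introtheorem}[\cite{CK}]\label{mainH}
Suppose that $G$ is fertile for the number fields $K$ and $L$. Then $\cH_G(K)$ and $\cH_G(L)$ are $L^1$-isomorphic if and only if $\A_K\cong\A_L$ as rings.
\end{introtheorem}

\begin{introcorollary}[\cite{CK}]\label{cor}
Let $n\geq2$. Two number fields $K$ and $L$, Galois over $\Q$, are isomorphic if and only if $\cH_{\GL(n)}(K)$ and $\cH_{\GL(n)}(L)$ are $L^1$-isomorphic.
\end{introcorollary}

Section \ref{adeles} recalls how the adele ring is assembled from local data. Section \ref{chief} defines the list of endomorphism rings and computes it for fertile groups, and Section \ref{lie} extracts the $p$-adic Lie algebras from the adelic group. Theorems \ref{mainG} and \ref{mainH} are proved in Sections \ref{proofG} and \ref{proofH}. The last section examines the hypotheses.

\section{Local isomorphism and adele rings}\label{adeles}

In this section, we reduce isomorphism of adele rings to a statement about one prime at a time.

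\begin{nd}
The letters $p$ and $\ell$ denote prime numbers. We write $\cO_K$ for the ring of integers of a number field $K$, and $K_v$ for its completion at a place $v$. Put
\[
K_p=K\otimes_\Q\Q_p=\prod_{v\mid p}K_v .
\]
Then $\A_{K,f}$ is the restricted product of the $K_p$ with respect to the subrings $\cO_K\otimes\Z_p$, and $\A_K=(K\otimes\R)\times\A_{K,f}$.
\end{nd}

The following is classical (\cite{Iwa}, \cite[VI.2]{Kli}); we include a proof for completeness.

\begin{proposition}\label{local}
For number fields $K$ and $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $K_p\cong L_p$ as $\Q_p$-algebras, for every $p$;
\item[(ii)] $\A_K\cong\A_L$ as topological rings;
\item[(iii)] $\A_K\cong\A_L$ as rings.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). An isomorphism $K_p\cong L_p$ is a homeomorphism and matches the integral closures $\cO_K\otimes\Z_p$ and $\cO_L\otimes\Z_p$ of $\Z_p$. Hence $\A_{K,f}\cong\A_{L,f}$ as topological rings. Let $M\subset\C$ be a finite Galois extension of $\Q$ into which $K$ and $L$ embed. By Chebotarev's theorem, complex conjugation on $M$ is a Frobenius element at some unramified $p$. Counting its fixed points on $\Hom(K,M)$ and on $\Hom(L,M)$ gives the outer equalities in
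\[
|\Hom(K,\R)|=|\Hom(K,\Q_p)|=|\Hom(L,\Q_p)|=|\Hom(L,\R)|,
\]
and (i) gives the middle one. By (i) the degrees agree too, so $K\otimes\R\cong L\otimes\R$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i), which is needed only for Theorem \ref{mainH}. The minimal ideals of $\A_K$ are the fields $K_v$, so we get a bijection $v\mapsto w$ of places and field isomorphisms $K_v\cong L_w$. Consider the elements of $K_v^*$ that are $n$-th powers for infinitely many $n$. For archimedean $v$ they make up all of $K_v^*$. For finite $v$ they are the units of the valuation ring, and they generate that ring. So finite places correspond to finite places, and the isomorphisms preserve valuation rings. They therefore preserve the residue characteristic $p$ and are continuous, hence $\Q_p$-linear.
\end{proof}

\section{Chief factors and fertility}\label{chief}

In this section, we attach a list of rings to a Lie algebra, show that restriction of scalars does not change it, and compute it for fertile groups. All Lie algebras and representations are finite-dimensional.

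\subsection*{Chief factors}

\begin{definition}
Let $\h$ be a Lie algebra over a field $k$. Its \emph{chief factors} are the composition factors of the adjoint $\h$-module $\h$. A chief factor is \emph{central} if $\h$ acts on it by zero. We let $\cE_k(\h)$ be the multiset of isomorphism classes of the $k$-algebras $\End_\h(W)$, where $W$ runs through the non-central chief factors, with multiplicity.
\end{definition}

By the Jordan--H\"older theorem, $\cE_k(\h)$ depends only on the isomorphism class of $\h$ over $k$. Since the two factors of a product act trivially on each other,
\begin{equation}\label{add}
\cE_k(\h_1\times\h_2)=\cE_k(\h_1)\sqcup\cE_k(\h_2).
\end{equation}
The next proof adapts to modules the usual argument that the centroid of a simple algebra does not depend on the ground field.

\begin{lemma}\label{res}
If $F/k$ is a finite extension and $\h$ is a Lie algebra over $F$, then $\cE_k(\h)=\cE_F(\h)$ as multisets of $k$-algebras.
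\end{lemma}

\begin{proof}
Take a composition series of the adjoint module over $F$. Over $k$, its central factors break up into central factors. So it suffices to show that a non-central factor $W$ remains simple over $k$ and acquires no new endomorphisms.

The vectors of $W$ killed by $\h$ form a proper $F$-submodule, which must be zero. Let $W'\neq0$ be a $k$-submodule of $W$. The additive span $[\h,W']\subseteq W'$ is then non-zero and $\h$-stable. It is also an $F$-subspace, because $a[x,w]=[ax,w]$ for $a\in F$. Hence $[\h,W']=W'=W$. Thus $W$ is simple over $k$, and is additively spanned by the elements $[x,w]$. If $f$ is a $k$-linear endomorphism of $W$ commuting with $\h$, then
\[
f(a[x,w])=f([ax,w])=[ax,f(w)]=a[x,f(w)]=af([x,w]),
\]
so $f$ is $F$-linear.
\end{proof}

\subsection*{Fertile groups}

Write $\g=\Lie(G)$, and $\g_R=\g\otimes_\Q R$ for a commutative $\Q$-algebra $R$. In characteristic zero, a representation of a connected algebraic group has the same submodules, fixed vectors and endomorphisms as the associated representation of its Lie algebra \cite[\S13]{Hum}. We also use the following consequence of the fact that highest weight spaces are one-dimensional \cite[II.2]{Jan}:
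\begin{quote}
(HW) \emph{A simple representation of a split connected reductive group over a field $k$ has endomorphism ring $k$, and remains simple over every extension of $k$.}
\end{quote}

\begin{proposition}\label{list}
Let $c$ be the number of non-central chief factors of the complex Lie algebra $\g_\C$. If $G$ is fertile for $K$, then $c\geq1$, and $\cE_F(\g_F)$ consists of $c$ copies of $F$ for every field $F\supseteq K$.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of $G_K$, and let $W_1,\dots,W_m$ be the composition factors of its adjoint representation $\g_K$. The vectors of $W_i$ fixed by the unipotent radical $R_u(H)$ form a non-zero submodule, hence all of $W_i$. So $W_i$ is a simple representation of the reductive group $H/R_u(H)$, which is split because $T$ is. By (HW), the $W_i\otimes_KF$ are the chief factors of $\g_F$, and each has endomorphism ring $F$. The non-central ones come from the non-trivial $W_i$. Taking $F=\C$ shows that there are $c$ of these.

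Finally, $T$ acts non-trivially on $U$, hence on $\Lie(U)\subseteq\g_K$. So $T$ has a non-zero weight on some $W_i$, and $c\geq1$.
\end{proof}

\section{Adelic point groups and $p$-adic Lie algebras}\label{lie}

In this section, we recover $\g_{K_p}$ from the topological group $G(\A_{K,f})$. Here $G$ is arbitrary.

\begin{nd}
Fix a closed embedding $G\subseteq\GL(N)$ over $\Q$. Then $G(\A_{K,f})$ is the restricted product of the groups $G(K_\ell)$ with respect to their intersections with $\GL(N,\cO_K\otimes\Z_\ell)$. Each $G(K_\ell)$ is an $\ell$-adic Lie group whose Lie algebra is $\g_{K_\ell}$, viewed over $\Q_\ell$. The congruence subgroup
\[
\Gamma_{K,\ell}=G(K_\ell)\cap\bigl(1+\ell^2M_N(\cO_K\otimes\Z_\ell)\bigr)
\]
is open in $G(K_\ell)$ and pro-$\ell$. It is torsion-free, since $(1+\ell^my)^\ell\equiv1+\ell^{m+1}y\pmod{\ell^{m+2}}$ for $m\geq2$ and integral $y$. For a fixed prime $p$, write
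\[
G(\A_{K,f})=G(K_p)\times\G_K^{(p)},
\]
where $\G_K^{(p)}$ is the restricted product over $\ell\neq p$. Let $\pr$ denote the first projection, for $K$ as well as for $L$.
\end{nd}

\begin{lemma}\label{kernel}
Every continuous homomorphism $\theta\colon\G_L^{(p)}\to G(K_p)$ has open kernel.
\end{lemma}

\begin{proof}
The preimage of $\Gamma_{K,p}$ contains an open subgroup $C=\prod_{\ell\neq p}C_\ell$, with each $C_\ell$ compact and open in $G(L_\ell)$. The pro-$\ell$ group $C_\ell\cap\Gamma_{L,\ell}$ has finite index in $C_\ell$, and has trivial image in the pro-$p$ group $\Gamma_{K,p}$. So $\theta(C_\ell)$ is finite, and therefore trivial, as $\Gamma_{K,p}$ is torsion-free. The $C_\ell$ generate a dense subgroup of $C$, so $\theta(C)=1$.
\end{proof}

\begin{proposition}\label{Liealg}
If $G(\A_{K,f})\cong G(\A_{L,f})$ as topological groups, then $\g_{K_p}\cong\g_{L_p}$ as Lie algebras over $\Q_p$, for every $p$.
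\end{proposition}

\begin{proof}
Let $\Phi$ be the isomorphism. The formulas
\[
\varphi(x)=\pr\Phi(x,1),\qquad\psi(y)=\pr\Phi^{-1}(y,1)
\]
define continuous homomorphisms $\varphi\colon G(K_p)\to G(L_p)$ and $\psi\colon G(L_p)\to G(K_p)$. Write $\Phi(x,1)=(\varphi(x),\rho(x))$ and apply $\pr\circ\,\Phi^{-1}$ to get
\[
x=\psi(\varphi(x))\cdot\pr\Phi^{-1}(1,\rho(x)).
\]
By Lemma \ref{kernel} and the continuity of $\rho$, the last factor is trivial for $x$ near $1$. So $\psi\varphi$ is the identity near $1$, and by symmetry so is $\varphi\psi$. A continuous homomorphism between Lie groups over $\Q_p$ is analytic \cite[Part II, Chapter V, \S9]{Ser}. The differentials of $\varphi$ and $\psi$ at $1$ are thus mutually inverse homomorphisms of Lie algebras over $\Q_p$.
\end{proof}

\section{Proof of Theorem \ref{mainG}}\label{proofG}

We can now combine the two steps.

\begin{theorem}[Theorem \ref{mainG}]
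Suppose that $G$ is fertile for the number fields $K$ and $L$. Then $G(\A_{K,f})\cong G(\A_{L,f})$ as topological groups if and only if $\A_K\cong\A_L$ as topological rings.
\end{theorem}

\begin{proof}
Assume that the groups are isomorphic, and fix $p$. By \eqref{add}, Lemma \ref{res} and Proposition \ref{list},
\[
\cE_{\Q_p}(\g_{K_p})=\bigsqcup_{v\mid p}\cE_{K_v}(\g_{K_v})=\bigsqcup_{v\mid p}\{\,c\text{ copies of }K_v\,\}.
\]
The same formula holds for $L$, with the same $c\geq1$. By Proposition \ref{Liealg}, the two multisets are equal. Dividing all multiplicities by $c$ gives $K_p\cong L_p$ as $\Q_p$-algebras. Since $p$ was arbitrary, Proposition \ref{local} gives $\A_K\cong\A_L$.

Conversely, $\A_{K,f}$ is the quotient of $\A_K$ by the connected component of $0$. A topological ring isomorphism $\A_K\cong\A_L$ therefore induces an isomorphism $\A_{K,f}\cong\A_{L,f}$ of topological $\Q$-algebras. Applying it to matrix entries gives $G(\A_{K,f})\cong G(\A_{L,f})$.
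\end{proof}

\section{Hecke algebras and proof of Theorem \ref{mainH}}\label{proofH}

The deduction in this section follows \cite{CK}. It rests on Wendel's theorem \cite{Wen}: \emph{two locally compact groups whose real (or complex) $L^1$ group algebras are isometrically isomorphic are isomorphic as topological groups.}

\begin{theorem}[Theorem \ref{mainH}]
Suppose that $G$ is fertile for the number fields $K$ and $L$. Then $\cH_G(K)$ and $\cH_G(L)$ are $L^1$-isomorphic if and only if $\A_K\cong\A_L$ as rings.
\end{theorem}

\begin{proof}
The topology of $G(\A_{K,f})$ has a basis of compact open sets, so $\cH_G(K)$ is dense in $L^1(G(\A_{K,f}))$. An $L^1$-isomorphism of Hecke algebras thus extends to the group algebras, and Wendel's theorem gives $G(\A_{K,f})\cong G(\A_{L,f})$. Conversely, a topological isomorphism $\Phi$ of these groups preserves Haar measure up to a constant, so $f\mapsto\lambda\,f\circ\Phi^{-1}$ is an $L^1$-isomorphism for a suitable $\lambda>0$. Now apply Theorem \ref{mainG} and Proposition \ref{local}.
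\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{mainH} and Proposition \ref{local}, an $L^1$-isomorphism forces the same primes to split completely in $K$ and in $L$. By Chebotarev's theorem, these primes determine a Galois number field. The converse is clear.
\end{proof}

\section{Discussion}

We close with some comments on the hypotheses of Theorem \ref{mainG}. They are not needed for the proofs above.

\subsection*{Continuity}
The arguments of Section \ref{lie} take place near the identity, so it is enough to assume that $G(\A_{K,f})$ and $G(\A_{L,f})$ have topologically isomorphic open subgroups. They do use continuity. A remark in \cite[Section 5]{CK} asserts a variant of Theorem \ref{mainG} for abstract group isomorphisms, and we do not reprove that variant.

\subsection*{Splitting}
Cornelissen and Karemaker ask whether $T$ has to be split \cite[Section 7]{CK}. The condition cannot simply be deleted. Take
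\[
G=\Res_{\Q(\sqrt3)/\Q}\SL(2),\qquad K=\Q(\sqrt2),\qquad L=\Q(\sqrt6).
\]
This $G$ satisfies Definition \ref{fertile} except for the splitting of $T$. Both point groups are isomorphic to $\SL(2,\A_{M,f})$ with $M=\Q(\sqrt2,\sqrt3)$. But $\A_K\not\cong\A_L$, because $3$ ramifies in $L$ and not in $K$.

The condition can, however, be weakened, by counting homomorphisms as in Lov\'asz's cancellation theorem \cite{Lov}.

\begin{proposition}
The conclusion of Theorem \ref{mainG} holds whenever each of $\g_K$ and $\g_L$ has at least one absolutely simple non-central chief factor.
\end{proposition}

\begin{proof}
Only the forward implication used fertility. Let $F/\Q_p$ be a finite extension, and let $c(F)$ be the multiplicity of $F$ in $\cE_F(\g_F)$. Write $K\otimes_\Q F$ as a product of fields $F_i$, so that $\g_{K_p}\otimes_{\Q_p}F=\prod_i\g_{F_i}$. By Lemma \ref{res}, the members of $\cE_F(\g_{F_i})$ are $F_i$-algebras, so they can equal $F$ only if $F_i=F$. There are $|\Hom(K,F)|$ such indices $i$. Hence \eqref{add} and Proposition \ref{Liealg} give
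\[
c(F)\,|\Hom(K,F)|=c(F)\,|\Hom(L,F)|.
\]
If $K$ or $L$ embeds in $F$, then $c(F)>0$ by hypothesis. So $|\Hom(K,F)|=|\Hom(L,F)|$ for every $F$. Since $|\Hom(K,F)|=\sum_{v\mid p}|\Hom_{\Q_p}(K_v,F)|$, induction on $[F:\Q_p]$ shows that each $F$ occurs equally often as a factor of $K_p$ and of $L_p$. Proposition \ref{local} finishes the proof.
\end{proof}

This applies to all $K$ and $L$ as soon as $\g$ has a non-abelian absolutely simple quotient, split or not. An example is the multiplicative group of a non-commutative central division algebra over $\Q$. The method says nothing when $\g$ is nilpotent, since then every chief factor is central.

\begin{thebibliography}{99}

\bibitem{Aka}
M.~Aka, \emph{Arithmetic groups with isomorphic finite quotients}, J. Algebra \textbf{352} (2012), 322--340; arXiv:1107.4147.

\bibitem{CK}
G.~Cornelissen and V.~Karemaker, \emph{Hecke algebra isomorphisms and adelic points on algebraic groups}, Doc. Math. \textbf{22} (2017), 851--871. References in the text are to the preprint arXiv:1409.1385.

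\bibitem{Hum}
J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{Iwa}
K.~Iwasawa, \emph{On the rings of valuation vectors}, Ann. of Math. (2) \textbf{57} (1953), 331--356.

\bibitem{Jac}
N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Jan}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem{KK}
H.~Kammeyer and S.~Kionke, \emph{Adelic superrigidity and profinitely solitary lattices}, Pacific J. Math. \textbf{313} (2021), 137--158; arXiv:2010.09562.

\bibitem{KKRS}
H.~Kammeyer, S.~Kionke, J.~Raimbault and R.~Sauer, \emph{Profinite invariants of arithmetic groups}, Forum Math. Sigma \textbf{8} (2020), e54; arXiv:1901.01227.

\bibitem{Kli}
N.~Klingen, \emph{Arithmetical similarities: prime decomposition and finite group theory}, Oxford University Press, 1998.

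\bibitem{Lov}
L.~Lov\'asz, \emph{On the cancellation law among finite relational structures}, Period. Math. Hungar. \textbf{1} (1971), 145--156.

\bibitem{ST}
D.~Segal and K.~Tent, \emph{Defining $R$ and $G(R)$}, arXiv:2004.13407.

\bibitem{Ser}
J.-P.~Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Mathematics 1500, Springer, 1992.

\bibitem{Wen}
J.~G.~Wendel, \emph{On isometric isomorphism of group algebras}, Pacific J. Math. \textbf{1} (1951), 305--311.

\end{thebibliography}

\end{document}
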